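\documentclass[preprint,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Energy dependence of single spin asymmetries in inclusive pion
production from the growth of the unpolarized cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy dependence of the single-spin asymmetry $A_N$ of forward pions
has been studied in models and in numerical QCD fits. We derive it
analytically from the leading-order twist-3 cross section used in global
fits, with all partonic channels and from threshold to infinite energy.
At fixed light-cone momentum fraction and $p_\perp$ we find
$A_N=A_0+R\,\partial\ln\sigma/\partial\ln s$, where $\sigma$ is the
unpolarized cross section. The term $A_0$ depends on neither the energy
nor the target. If the pion yield on each target parton rises with energy,
$R$ obeys optimal bounds with the same independence. At large $x_F$ this
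condition is proved and the target distributions drop out, so that $A_N$
at one energy, $\sigma(s)$ and two end-point exponents fix $A_N$ at all
energies. We also obtain the limit $s\to\infty$. The direct-fusion formula
of Dong, Li and Liang is the case $A_0=0$ of the same relation.
\end{abstract}

\maketitle

Pions produced in the fragmentation region of a transversely polarized
proton show a left-right asymmetry $A_N$ of up to 40\%. The effect has now
been measured over almost two decades in the center of mass energy
$\sqrt s$, and two features stand out. First, at $\sqrt s=6.56$ GeV
\cite{E925} the asymmetry sets in at larger $x_F=2p_\|/\sqrt s$ than at
$19.4$ GeV \cite{E704}. Second, between $19.4$ and $500$ GeV the STAR
Collaboration finds no energy dependence for $\pi^0$ \cite{STAR}. It is
natural to ask what decides whether $A_N$ changes with energy, in which
direction, and by how much.

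Dong, Li and Liang \cite{DLL} reproduced the first feature in the
direct-fusion picture of \cite{BLM93}. With a separate ansatz for
$s\to\infty$ they predicted a slight further rise of $|A_N|$. Empirical
scaling laws have also been proposed \cite{Empirical}. The standard
description today is collinear twist-3 factorization
\cite{QS,KQVY,MP,GKPP}, which fits the RHIC data together with other spin
asymmetries \cite{JAM}. There the energy dependence is computed
numerically for each set of input functions. The analytic results concern
limits: (1) Qiu and Sterman \cite{QS} estimated the behavior for
$x_F\to1$ and $x_F^2s\gg p_\perp^2$. (2) The small-$x$ approaches
\cite{SmallX,HXYY} keep the leading power of $|\hat t|/\hat s$ in the
partonic scattering, and include gluon saturation. We know of no analytic
result that controls $A_N$ at all energies.

In this note we derive such a result from the leading-order twist-3 cross
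section used in \cite{JAM}. Let $\sigma=Ed^3\sigma/dp^3$ be the
unpolarized cross section and $x_\pm=(E\pm p_\|)/\sqrt s$. For a massless
pion, $x_F=x_+-x_-$ and $x_+x_-=p_\perp^2/s$. We vary $s$ at fixed $x_+$
and $p_\perp$ and write
\begin{equation}
A_N(s)=A_0+R(s)\,\Lambda(s),\qquad
\Lambda(s)\equiv\frac{\partial\ln\sigma}{\partial\ln s},
\label{main}
\end{equation}
with an explicit $A_0$ that depends on neither $s$ nor the target. Under
end-point assumptions stated below, we show the following.
(a) If the pion yield on each target parton rises with energy, $R(s)$ lies
between two constants, the same for all energies and all targets. We give
the optimal constants.
(b) For target densities of the usual small-$x$ form, $R(s)$ and $A_N(s)$
have explicit limits as $s\to\infty$.
(c) At large $x_+$ the condition in (a) holds, and $A_N(s)/A_0$ is fixed
by $\sigma(s)$ and two end-point exponents. The error is uniform in the
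energy and the target.

We start with the direct-fusion picture, where the relation is easy to
see. In \cite{DLL} the yield is $N=N_0+D$, where $N_0$ is independent of
energy and $D=\kappa_\pi q_v(x_F)\bar q_s(x_s)$ with $x_s=M_\pi^2/(sx_F)$.
The asymmetry is $A_N=C(\Delta q_v/q_v)D/N$ with $C=0.6$. Put
$\alpha=-d\ln\bar q_s/d\ln x_s$. At fixed $x_F$ we have
$\Lambda=\alpha D/N$, and hence
\begin{equation}
A_N=\frac{C\,\Delta q_v}{\alpha\,q_v}\,\Lambda .
\label{fusion}
\end{equation}
This is Eq.~(\ref{main}) with $A_0=0$ \cite{ft_Ryskin}. If $x\bar q_s(x)$
does not fall toward small $x$, then $\alpha\ge1$ and
$|A_N|\le0.6\,\Lambda$. An asymmetry of 40\% thus needs a yield growing
at least like $s^{2/3}$. This is why the formula cannot be continued to
$s\to\infty$. In QCD, as we shall see, gluon exchange gives $A_0\neq0$,
and the asymmetry survives when the growth stops.

We now turn to QCD. A parton $a$ of the polarized proton, with momentum
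fraction $x$, scatters on a parton $b$ of the target, with fraction $x'$.
The outgoing parton $c$ gives a fraction $z$ of its momentum to the pion.
With $\xi=-\hat t/\hat s$ and $\eta=-\hat u/\hat s=1-\xi$ we have
\begin{equation}
x=\frac{x_+}{z\eta},\qquad x'=\frac{x_-}{z\xi},\qquad
\hat s=xx's=\frac{p_\perp^2}{z^2\xi\eta}.
\label{kin}
\end{equation}
Our input is Eqs.~(24)--(27) of \cite{GKPP}. They state that
$A_N=\Delta\sigma/\sigma$, where
\begin{equation}
\sigma=\frac{\alpha_s^2}{s}\sum_{a,b,c}\int\frac{dz}{z^2}
\int\frac{dx}{x}\,\frac{f_b(x')}{\xi\hat s}\,f_a(x)D_c(z)S_U ,
\label{input}
\end{equation}
and $\Delta\sigma$ is obtained by replacing $f_aD_cS_U$ with
\begin{equation}
\frac{2p_\perp}{z}\Big\{M_\pi h_a(x)\Big[(H_c-zH_c')\tilde S_1
+\Big(\frac{\tilde H_c}{z}-2H_c\Big)\tilde S_2\Big]
+\frac{M}{\hat u}\,T_a(x)D_c(z)S_F\Big\}.
\label{input2}
\end{equation}
Here $f\ge0$ and $D\ge0$ are the unpolarized distribution and
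fragmentation functions, $h$ is the transversity, $H(z)$ is the first
moment of the Collins function, and $\tilde H(z)$ is a quark-gluon
fragmentation function. $M$ is the proton mass, and
$T_a=\pi(1-x\,d/dx)F^a_{FT}(x,x)$ contains the Qiu-Sterman function. The
factorization scale is held fixed, for instance at $p_\perp$. The hard
factors $\tilde S_1=\tilde S_{H_1^\perp}$ and $\tilde S_2=\tilde S_H$ are
Eqs.~(18)--(23) of \cite{GKPP}. The Born factors $S_U$ and the factors
$S_F=S_F^{\rm in}+S_F^{\rm out}/\xi$ of initial and final state
interaction are listed in \cite{KQVY}; see also Eqs.~(22)--(35) of
\cite{GK}.

The first step is to isolate the energy. We define
\begin{equation}
s_0=\frac{p_\perp^2}{x_+(1-x_+)},\qquad \tau=\frac{s_0}{s},\qquad
r=\frac{\tau}{x'},\qquad \rho=z\xi=(1-x_+)\,r .
\end{equation}
The threshold is at $\tau=1$. For any set of functions $g_b(r)$ we write
\begin{equation}
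[\,g\,]\equiv\sum_b\int_\tau^1dx'\,f_b(x')\,g_b(\tau/x'),
\end{equation}
where the $f_b$ are taken to be bounded away from $x'=0$. At fixed $z$,
Eq.~(\ref{kin}) gives $|dx/x|=(\xi/\eta)|dx'/x'|$. Using also
$1/s=xx'/\hat s$, we obtain without approximation
\begin{equation}
\sigma={\cal N}\,[\,k\,],\qquad \Delta\sigma={\cal N}\,[\,\Delta k\,],
\qquad {\cal N}=\alpha_s^2/p_\perp^4,
\label{conv}
\end{equation}
\begin{align}
k_b(r)&=\sum_{a,c}\int_{x_++\rho}^1dz\,z^2\,xf_aD_c\,w_0 ,
\label{k}\\
\Delta k_b(r)&=\frac{2}{p_\perp}\sum_{a,c}\int_{x_++\rho}^1dz\,z^3\,x
\Big\{M_\pi h_a\Big[(H_c-zH_c')w_1
+\Big(\frac{\tilde H_c}{z}-2H_c\Big)w_2\Big]\nonumber\\
&\hspace{6cm}-MT_aD_c\,w_3\Big\}.
\label{dk}
\end{align}
In these integrals $x=x_+/(z-\rho)$, $\xi=\rho/z$, and
\begin{equation}
w_0=\xi^2\eta S_U,\qquad w_{1,2}=\xi^3\eta^2\hat s\,\tilde S_{1,2},\qquad
w_3=\xi^3\eta S_F .
\end{equation}
The kernels $k_b$ and $\Delta k_b$ describe the collision of the polarized
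proton with a single parton $b$ at squared energy $s_0/r$. They contain
neither $s$ nor the target densities.

The hard factors show that the $w_i$ are rational functions of $\xi$ with
no pole except at $\eta=0$. For $qg\to qg$, for example,
\begin{align}
w_0&=(1+\eta^2)\Big(\eta+\frac{4\xi^2}{9}\Big),\qquad
w_1=\frac{\eta^2(1+\eta)}{8}+\xi\eta+\frac{\xi^2\eta^2}{9},\nonumber\\
w_2&=\eta(1+\eta)\Big(\frac{5\xi^2}{9}-\frac{7\eta}{8}\Big).
\label{wqg}
\end{align}
At $\xi=0$ only the $\hat t^{-2}$ terms of $S_U$ and $S_F^{\rm out}$ and
the $\hat t^{-3}$ terms of $\tilde S_{1,2}$ survive. They occur only for
$c=a$. For a quark $a$ \cite{ft_anti} they give
$(w_0,w_1,w_2,w_3)=(2,\frac14,-\frac74,-\frac14)$ if $b$ is a gluon, and
$(\frac89,\frac19,-\frac79,-\frac19)$ if $b$ is any quark or antiquark.
For a gluon $a$ only $w_0$ occurs, with the values $\frac92$ and $2$
respectively. In every case $b$ enters only through its color charge,
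$C_g=3$ or $C_q=4/3$. This is well known for $w_0$ \cite{CM}. It follows
that $k_b(0)=C_b\bar k$ with a common $\bar k$, and that
$A_0\equiv\Delta k_b(0)/k_b(0)$ is the same for all $b$:
\begin{equation}
A_0=\frac{1}{4p_\perp}\,
\frac{\sum_q\int_{x_+}^1dz\,z^2\big\{M_\pi h_q\,
(15H_q-zH_q'-7\tilde H_q/z)+MT_qD_q\big\}}
{\int_{x_+}^1dz\,z\,\big\{\sum_qf_qD_q+\frac94f_gD_g\big\}} .
\label{A0}
\end{equation}
The distributions are taken at $x=x_+/z$, and the sums include antiquarks.
For a gluon target the numerator corresponds to the forward limit obtained
in \cite{HXYY}. Our subject is the difference $A_N-A_0$.

To control this difference we need the kernels up to $r=1$. We fix
$x_*>0$, take $x_+\ge x_*$, and make three assumptions on the interval
$[x_*,1]$.
(i) As in the usual parametrizations, $f_a$, $h_a$ and $F_{FT}^a$ are
finite sums of terms $(1-x)^{\beta_i}\phi_i(x)$, and $D_c$, $H_c$ and
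$\tilde H_c$ are finite sums of terms $(1-z)^{\gamma_j}\phi_j(z)$. The
$\phi$'s are twice continuously differentiable.
(ii) All $\beta_i\ge\beta>0$ and all $\gamma_j\ge\gamma>0$.
(iii) For one quark flavor, both $f_q/(1-x)^\beta$ and $D_q/(1-z)^\gamma$
have positive lower bounds.
Thus there is a leading flavor ($u$ for $\pi^+$ and $\pi^0$), and no
spin-dependent function vanishes more slowly than its unpolarized
functions. We set $\nu=\beta+\gamma+1$.

Each integrand in Eqs.~(\ref{k}) and (\ref{dk}) is then a finite sum of
terms $(1-x)^p(1-z)^q\chi(x,z,\xi)$, with $p,q>-1$ and $\chi$ continuously
differentiable. Let $\epsilon=1-x_+-\rho=(1-x_+)(1-r)$ and substitute
$z=1-\epsilon v$. Since $1-x=\epsilon(1-v)/(z-\rho)$, such a term
integrates to
\begin{equation}
\epsilon^{\mu}\,\psi(\epsilon,\rho),\qquad \mu=p+q+1,\qquad
\psi=\int_0^1dv\,v^q(1-v)^p\,\frac{\chi}{(z-\rho)^p}.
\label{term}
\end{equation}
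Because $z$, $z-\rho$ and $\eta$ are all at least $x_+=1-\epsilon-\rho$,
the function $\psi$ is continuously differentiable on the closed triangle
$\epsilon,\rho\ge0$, $\epsilon+\rho\le1-x_*$. In $k_b$ all $\mu\ge\nu$.
In $\Delta k_b$ all $\mu\ge\nu-1$, since each product contains at most one
derivative. Moreover $\Delta k_b-A_0k_b$ vanishes at $r=0$ for every $b$.
Hence we can write
\begin{equation}
k_b=(1-r)^\nu u_b,\qquad -\frac{dk_b}{dr}=(1-r)^{\nu-1}m_b,\qquad
\Delta k_b-A_0k_b=r(1-r)^{\nu-1}e_b ,
\label{ume}
\end{equation}
where $u_b(r)$, $m_b(r)$ and $e_b(r)$ are continuous on the closed
interval $[0,1]$. All channels contribute non-negatively to $k_b$, so
(iii) gives $u_b>0$. Also $m_b(1)=\nu u_b(1)$.

We now differentiate Eq.~(\ref{conv}) with respect to $\ln s$. There is no
boundary term, because $k_b(1)=0$. Comparing the result with
$\Delta\sigma-A_0\sigma$, we find
\begin{equation}
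\sigma\Lambda={\cal N}\,\big[\,r(1-r)^{\nu-1}m\,\big],\qquad
\sigma\,(A_N-A_0)={\cal N}\,\big[\,r(1-r)^{\nu-1}e\,\big].
\label{pair}
\end{equation}
The two integrals carry the same weight. Its zero at $r=0$ removes the
fast target partons, whose contributions to $\sigma$ and $\Delta\sigma$ no
longer depend on energy and have the ratio $A_0$. The partons with $x'$ of
order $\tau$ produce both the growth of $\sigma$ and the departure of
$A_N$ from $A_0$.

Suppose that the yield on each target parton rises with energy,
\begin{equation}
dk_b/dr<0\qquad(0\le r<1).
\label{mono}
\end{equation}
This condition involves only unpolarized functions \cite{ft_mono}, and we
prove it below for large $x_+$. It makes $m_b$ positive on $[0,1]$.
Therefore
\begin{equation}
R_b(r)\equiv\frac{e_b(r)}{m_b(r)}
=\frac{\Delta k_b-A_0k_b}{-r\,dk_b/dr}
\label{Rb}
\end{equation}
is continuous and bounded. By Eq.~(\ref{pair}), $\Lambda>0$ and $R(s)$ is
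an average of $R_b(r)$ with a positive weight. With
$R_-=\min_{b,r}R_b(r)$ and $R_+=\max_{b,r}R_b(r)$ we arrive at result (a),
\begin{equation}
R_-\,\Lambda(s)\;\le\;A_N(s)-A_0\;\le\;R_+\,\Lambda(s),
\label{bounds}
\end{equation}
for every $s>s_0$ and every target. The constants cannot be improved
without information on the target. Indeed, a density concentrated on the
species $b$ near $x'=\tau/r$ brings $R(s)$ arbitrarily close to $R_b(r)$.

A weaker bound holds without Eq.~(\ref{mono}). Let
$G(x')=\sum_bC_b\,x'f_b(x')$ and
\begin{equation}
I_\mu(s)=\int_\tau^1\frac{dx'}{x'}\,G(x')\Big(1-\frac{\tau}{x'}\Big)^\mu,
\qquad
\Lambda_\nu\equiv\frac{\partial\ln I_\nu}{\partial\ln s}
=\nu\Big(\frac{I_{\nu-1}}{I_\nu}-1\Big).
\label{I}
\end{equation}
Since $r(1-r)^{\nu-1}=(1-r)^{\nu-1}-(1-r)^\nu$, Eqs.~(\ref{ume}) and
(\ref{pair}) give $|A_N-A_0|\le K\Lambda_\nu/\nu$, where
$K=\max(|e_b|/C_b)/\min(u_b/C_b)$.

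Next we let $s\to\infty$, again without assuming Eq.~(\ref{mono}). Suppose
that $x'f_b(x')/g(x')\to\pi_b$ for $x'\to0$, with constants $\pi_b\ge0$
that are not all zero. Here $g(x')=x'^{-\lambda}\ell(x')$ with
$\lambda\ge0$. The function $\ell$ is positive and continuous on $(0,1]$
and slowly varying, that is, $\ell(tx')/\ell(x')\to1$ for each $t>0$. This
covers both Regge and double-logarithmic behavior. Potter's bound
\cite{BGT} states that for every $\omega>0$ there is a $K_\omega$ with
$\ell(\tau/r)/\ell(\tau)\le K_\omega r^{-\omega}$ for $\tau\le r\le1$. We
take $r$ as the integration variable and use dominated convergence. For
any bounded $y_b(r)$ this gives
\begin{equation}
\frac{[\,r\,y\,]}{g(\tau)}\;\longrightarrow\;
\sum_b\pi_b\int_0^1dr\,r^\lambda\,y_b(r).
\end{equation}
Applied to Eq.~(\ref{pair}), it yields
\begin{equation}
R(\infty)=\frac{\sum_b\pi_b\int_0^1dr\,r^{\lambda-1}(\Delta k_b-A_0k_b)}
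{\sum_b\pi_b\int_0^1dr\,r^{\lambda}\,(-dk_b/dr)} .
\label{Rinf}
\end{equation}
For $\lambda>0$ the denominator equals $\lambda J$, where
$J=\sum_b\pi_b\int_0^1dr\,r^{\lambda-1}k_b>0$. In this case
$[k]/g(\tau)\to J$, by the same argument with $\omega=\lambda/2$. For
$\lambda=0$ the denominator equals $\sum_b\pi_bk_b(0)>0$, while
$[k]/g(\tau)\to\infty$ by Fatou's lemma. In both cases
$\Lambda\to\lambda$, and we have result (b),
\begin{equation}
A_N(s\to\infty)=A_0+\lambda\,R(\infty).
\label{limit}
\end{equation}
The forward limit $A_0$ of the partonic scattering is therefore in general
not the high-energy limit of $A_N$, unless $\lambda=0$. Even then the
approach is slow. For constant $\ell$ we have $\Lambda\simeq1/\ln(s/s_0)$,
so $A_N-A_0$ generically decreases only as an inverse logarithm.

We now come to large $x_+$, where $R$ can be computed. Let $\nu-\delta$ be
the smallest exponent $\mu$ that occurs in the $\Delta k_b$, so that
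$\delta\le1$. We assume that the terms with this exponent do not add up to
zero at $\epsilon=\rho=0$. Then $\bar k\propto(1-x_+)^\nu$ and
$A_0\propto(1-x_+)^{-\delta}$ as $x_+\to1$. If $h_qH_q$ or $F_{FT}^qD_q$
has the same end-point powers as the leading $f_qD_q$, the derivative terms
give $\delta=1$. This is the familiar $1/(1-x_F)$ enhancement \cite{QS}.

Let $\theta>0$ be the smaller of $1$ and the least gap between the leading
exponent and the other exponents $\mu$, in $k_b$ or in $\Delta k_b$. Put
$\zeta=(1-x_+)^\theta$. In Eq.~(\ref{term}) we have $d\psi/dr=O(1-x_+)$. A
term whose exponent exceeds the leading one by $t$ carries the extra
factor $(1-x_+)^t(1-r)^t$, and $1-(1-r)^t\le\max(1,t)\,r$. Hence,
uniformly in $r$,
\begin{align}
k_b&=C_b\bar k\,(1-r)^\nu\,\{1+O(\zeta r)\},\nonumber\\
-dk_b/dr&=\nu C_b\bar k\,(1-r)^{\nu-1}\,\{1+O(\zeta)\},
\label{large}\\
\Delta k_b&=A_0C_b\bar k\,(1-r)^{\nu-\delta}\,\{1+O(\zeta r)\}.\nonumber
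\end{align}
The second line proves Eq.~(\ref{mono}) for $x_+$ close enough to $1$.
Inserting all three lines in Eq.~(\ref{Rb}), we get
\begin{equation}
R_b(r)=\frac{A_0}{\nu}\Big\{\frac{(1-r)^{1-\delta}-(1-r)}{r}
+O(\zeta)\Big\}.
\label{Rlarge}
\end{equation}
By Bernoulli's inequality the fraction lies between $0$ and $\delta$. For
$\delta=1$ it equals $1$ for all $r$. The two bounds in Eq.~(\ref{bounds})
then meet, and
\begin{equation}
A_N(s)=A_0\Big\{1+\frac{1+O(\zeta)}{\nu}\,
\frac{\partial\ln\sigma}{\partial\ln s}\Big\}\qquad(\delta=1).
\label{law}
\end{equation}

For $\delta<1$ the target drops out as well. Equation (\ref{large}) shows
that $\sigma$, $\sigma(1+\Lambda/\nu)$ and $\Delta\sigma/A_0$ are equal to
${\cal N}\bar k$ times $I_\nu$, $I_{\nu-1}$ and $I_{\nu-\delta}$
respectively, each up to a factor $1+O(\zeta)$. Replacing $s$ by $ys$
replaces $r$ by $r/y$. In terms of Euler's beta function,
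\begin{equation}
\int_r^1dy\,y^{\nu-1}(1-y)^{-\delta}\Big(1-\frac ry\Big)^{\nu-1}
=B(\nu,1-\delta)\,(1-r)^{\nu-\delta}.
\end{equation}
This expresses $I_{\nu-\delta}(s)$ as an average of $I_{\nu-1}(ys)$ with a
positive weight, so the relative errors are preserved. We obtain
\begin{equation}
A_N(s)=\frac{A_0\,\{1+O(\zeta)\}}{B(\nu,1-\delta)}
\int_\tau^1dy\,\frac{y^{\nu-1}}{(1-y)^{\delta}}\,
\frac{\sigma(ys)}{\sigma(s)}\Big\{1+\frac{\Lambda(ys)}{\nu}\Big\}
\qquad(\delta<1).
\label{law2}
\end{equation}
For $\delta=0$ the integrand is a total derivative, and
$A_N=A_0\{1+O(\zeta)\}$ at all energies.

Equations (\ref{law}) and (\ref{law2}) are result (c). Their error terms
are bounded independently of $s$ and of the target. The spin-dependent
functions enter the leading term only through the normalization $A_0$ and
the exponent $\delta$. As in \cite{DLL}, the normalization can be fixed at
one energy and the other energies are then predicted. Here, however, no
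model for the shape of the transversity or of the sea is needed, and one
formula holds from threshold to $s=\infty$.

Let us see what the leading term, $A_N=A_0I_{\nu-\delta}/I_\nu$, implies.
First, it fixes the direction of the energy dependence. The ratio
$I_{\nu-\delta}/I_\nu$ is the mean of $(1-r)^{-\delta}$ with the weight
$G(\tau/r)(1-r)^\nu dr/r$. Suppose that $\ln G$ is concave in $\ln x'$.
For $\tau'<\tau$ the ratio $G(\tau'/r)/G(\tau/r)$ is then non-increasing
in $r$, so raising the energy moves the weight to smaller $r$. Thus an
asymmetry that grows toward $x_+=1$ ($\delta>0$) \emph{decreases} in
magnitude with energy. Direct fusion predicts an increase \cite{DLL}.

Second, it limits the size of the effect. Take $\delta=1$ and
$G\propto x'^{-\lambda}(1-x')^n$ with $\lambda\ge0$ and $n>0$.
Differentiating $I_\nu$ at fixed $r$ gives
$\Lambda_\nu=\lambda+\langle nx'/(1-x')\rangle$, where the mean is taken
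with the integrand of $I_\nu$. This mean is largest for $\lambda=0$,
because $x'^{-\lambda}$ favors small $x'$. For $G=(1-x')^n$ we have
$\partial I_\nu/\partial\ln s\le\int_0^1dr\,\nu(1-r)^{\nu-1}=1$. We also
have $I_\nu\ge\ln(s/s_0)-{\cal H}_n-{\cal H}_\nu$, where
${\cal H}_n=\int_0^1dx\,\{1-(1-x)^n\}/x$ is the harmonic number. This
follows from $(1-x')^n(1-r)^\nu\ge(1-x')^n+(1-r)^\nu-1$. Hence, for every
$\lambda\ge0$,
\begin{equation}
1\le\frac{A_N(s)}{A_N(\infty)}=\frac{\nu+\Lambda_\nu}{\nu+\lambda}
\le1+\frac{1}{\nu\,\{\ln(s/s_0)-{\cal H}_n-{\cal H}_\nu\}},
\label{plateau}
\end{equation}
whenever the last denominator is positive. As an illustration, take
$n=\nu=5$, $x_+=0.6$ and $p_\perp=2$ GeV \cite{ft_size}. Then
${\cal H}_5=2.28$, and $\ln(s/s_0)=7.78$ and $9.62$ at $\sqrt s=200$ and
$500$ GeV. The leading term exceeds its limit by less than 7\% and 4\%
respectively.

Third, for $\delta=1$ and a nucleus described by its parton densities, the
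leading term gives
\begin{equation}
A_N^{pA}-A_N^{pp}=\frac{A_0}{\nu}\,
\frac{\partial}{\partial\ln s}\ln\frac{\sigma_{pA}}{\sigma_{pp}} .
\end{equation}
A nuclear suppression of the yield changes $A_N$ only to the extent that
the suppression depends on energy.

These results agree qualitatively with the weak energy and nuclear
dependence found by STAR \cite{STAR,STARpA}, but we have made no fit. A
direct test needs $A_N$ and $\sigma$ at several energies with the same
$x_+$ and the same $p_\perp$ \cite{ft_pT}. We also stress that the results
are statements about Eqs.~(\ref{input}) and (\ref{input2}). These omit
higher orders, saturation, and the soft-fermion-pole, three-gluon and
target twist-3 terms that are also omitted in \cite{JAM}. They require
$p_\perp$, and for $\delta=1$ also $(1-x_+)p_\perp$, to be large compared
with hadronic scales. The E925 data, with $p_\perp\le1.2$ GeV, lie outside
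this domain, and we do not claim to explain their late onset.

In summary, we have shown that in leading-order twist-3 QCD the departure
of $A_N$ from an energy-independent value $A_0$ is controlled by the
growth of the unpolarized cross section. We obtained optimal bounds valid
for all energies and targets, Eq.~(\ref{bounds}), the high-energy limit,
Eq.~(\ref{limit}), and the complete energy dependence at large $x_F$,
Eqs.~(\ref{law}) and (\ref{law2}). Direct fusion obeys the same relation
with $A_0=0$. A plot of $A_N$ against $\partial\ln\sigma/\partial\ln s$
can therefore distinguish the two mechanisms by its intercept.

\begin{thebibliography}{99}
\bibitem{ft_anti} Antiquarks $a$ follow by charge conjugation. A
convention-dependent sign of $w_3$, the same for all $b$, is absorbed in
$T_{\bar q}$.
\bibitem{ft_mono} By Eq.~(\ref{k}), a channel satisfies this condition if
$w_0(\xi)$ decreases and $xf_a(x)$ decreases for $x\ge x_+$. By
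Eq.~(\ref{wqg}), this covers the dominant channel $qg\to qg$ for all $x_+$
beyond the valence peak. At moderate $x_+$ the condition for the sum over
channels has to be checked with the chosen $f_a$ and $D_c$.
\bibitem{ft_size} At $x_+=0.6$ the $O(\zeta)$ corrections to $R$ need not
be small, especially since the non-derivative term in Eq.~(\ref{A0}) has
the coefficient 15. A precise comparison at such $x_+$ should use
Eq.~(\ref{bounds}), which involves no expansion.
\end{thebibliography}

\end{document}
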